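\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{Finding the root of a noisy recursive tree by sampling:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Add the edges of an Erd\H{o}s--R\'enyi graph of average degree $o(\log n)$ to a
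uniform random recursive tree, and erase the labels. Devroye, Lugosi, and Maitra
proved that the root can still be located, with error probability $\eps$, in a set
of $O(\eps^{-1}\log(1/\eps))$ vertices. We give a short, self-contained proof of
this theorem. We keep their degree filter, sample a few vertices from the largest
component that survives it, and return the branch points of the tree they span.
The analysis uses Chernoff bounds, one count of paths, and the Chinese restaurant
process. It applies to every noise graph that is independent of the tree and has
small degrees and small edge probabilities.
\end{abstract}

\section{Introduction}

Network archaeology asks what a single unlabeled snapshot of a growing network
reveals about its history. The basic problem, which goes back to Haigh
\cite{Haigh}, is to find the first vertex. For uniform attachment trees, Bubeck,
Devroye, and Lugosi \cite{BDL} showed that there are confidence sets for the root
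whose size depends on the error probability $\eps$ but not on the size of the tree.
Addario-Berry, Fontaine, Khanfir, Langevin, and T\^etu \cite{AFKLT} showed that the
best possible size is $\exp(\Theta(\sqrt{\log(1/\eps)}))$. For some growing
networks with cycles, see Briend, Calvillo, and Lugosi \cite{BCL}.

Crane and Xu \cite{CX} introduced a model in which the tree is hidden among the
edges of an independent Erd\H{o}s--R\'enyi graph. For uniform attachment, they
obtained confidence sets of polynomial size, and conjectured that bounded size is
enough when the noise has average degree $o(\log n)$. Devroye, Lugosi, and Maitra
\cite{DLM} proved the conjecture. They discard the vertices of small degree and
apply Jordan centrality to the largest remaining component. Their analysis involves
a comparison with branching processes, moment bounds of arbitrary order, and a
sequence of couplings that makes certain noisy subtrees exchangeable. For constant
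average degree, Bhamidi and Sakanaveeti \cite{BS} gave a different proof, based on
the component structure of subcritical percolation on the observed graph. The
purpose of this note is to prove the theorem of \cite{DLM}, in its full range and
with the same size bound, by an elementary argument.

\subsection{The model and the main results}

\begin{definition}[Noisy recursive tree]
Let $p(2),\dots,p(n)$ be independent, with $p(v)$ uniform on
$[v-1]=\{1,\dots,v-1\}$. The \emph{uniform random recursive tree} $\cT_n$ has
vertex set $[n]$ and root $1$, and joins each $v\ge2$ to its \emph{parent} $p(v)$.
Given a random graph $G$ on $[n]$, independent of $\cT_n$, we observe the simple
graph $H=\cT_n\cup G$ without its labels.
\end{definition}

\begin{definition}[The confidence set]\label{def:K}
For an integer $k\ge3$, construct $K_k$ from $H$ as follows.
\begin{itemize}
\item[(i)] Let $A$ be the set of vertices of degree at least $\frac34\log n$ in
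$H$. If the induced graph $H[A]$ has a unique largest component and this component
is a tree, continue. Otherwise, put $K_k=\varnothing$.
\item[(ii)] Sample $k$ vertices of that component, independently and uniformly.
\item[(iii)] Let $K_k$ be the set of vertices of degree at least three in the
smallest subtree that contains the sample.
\end{itemize}
\end{definition}

The labels play no role in this construction. The subtree in (iii) has at most $k$
leaves, so that $|K_k|\le k-2$ always. The first theorem is the main result of
\cite{DLM} (Theorem 1.7 and Remark 1.9 there), with an explicit constant.

\begin{theorem}\label{thm:ER}
Let $G=\G(n,\lambda_n/n)$ with $\lambda_n=o(\log n)$. For every $\eps\in(0,1)$,
one can construct from the unlabeled graph $H$ a set $K$ of at most
$4\eps^{-1}\log(e/\eps)$ vertices such that
$\liminf_{n\to\infty}\pr(1\in K)\ge1-\eps$.
\end{theorem}

Only two properties of the noise are needed, so we prove the following statement.

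\begin{theorem}\label{thm:general}
Suppose that $G$ is independent of $\cT_n$ and that, as $n\to\infty$,
\begin{equation}\label{eq:noise}
\pr\Big(\max_v\deg_G(v)\le0.001\log n\Big)\to1
\quad\text{and}\quad
\max_{u\ne v}\pr\big(\{u,v\}\in E(G)\big)=o(n^{-0.98}).
\end{equation}
Then, for every $k\ge3$,
\[
\limsup_{n\to\infty}\pr(1\notin K_k)\le\frac{2+\log k}{k}.
\]
\end{theorem}

\begin{remark}[A deterministic rule]
The randomization can be removed. Let $K'$ consist of the vertices that belong to
$K_k$ with probability at least $1/2$ over the sampling in (ii). Then $K'$ is
determined by the unlabeled graph, $|K'|\le2(k-2)$, and
$\pr(1\notin K')\le2\,\pr(1\notin K_k)$ by Markov's inequality. Hence
Theorem~\ref{thm:ER} holds for a deterministic rule, with size at most
$16\eps^{-1}\log(2e/\eps)$.
\end{remark}

Here is the plan of the proof. The root component of $H[A]$ has about $n^{1/4}$
vertices and contains the early tree $\cT_m$, where $m\approx n^{0.02}$. Delete the
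edges of $\cT_m$ from the high-degree part of $\cT_n$. A count of paths shows that
the squared sizes of the resulting pieces add up to at most $n^{0.49}$. This one
estimate has three consequences: $A$ spans no noise edge, the root component is the
largest, and the $k$ samples descend from distinct vertices of $\cT_m$. These $k$
vertices are essentially independent of $\cT_m$. But \emph{any} $k$ fixed non-root
vertices of $\cT_m$ meet at least three branches of the root, except with
probability $O(k^{-1}\log k)$, and then the root belongs to $K_k$.

Step (i) of the construction comes from \cite{DLM}. So do the observation that the
high-degree vertices are too few to span a noise edge, the idea of cutting the root
component along $\cT_m$, and, in essence, Proposition~\ref{prop:lower}. Looking at
a large tree through the subtree spanned by a sample is a classical device; see
Aldous \cite{Aldous}. What we add is the count of paths and the use of sampling for
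root finding. With sampling, the pieces need not be exchangeable, their sums need
not be concentrated, and the noise need not be coupled to anything. No result of
\cite{DLM} is used.

\paragraph{Notation.}
For $s\le n$, the tree $\cT_s=\cT_n[\{1,\dots,s\}]$ is determined by
$p(2),\dots,p(s)$. We write $c(v)$ for the number of children of $v$ in $\cT_n$.
Its mean $h_v=\sum_{j=v}^{n-1}1/j$ satisfies $\log(n/v)\le h_v\le1+\log(n/v)$, and
$h_v\le\log n$ if $v\ge2$. Throughout, $n$ is large, $z\vee m=\max(z,m)$, and
\[
m=\lfloor n^{0.02}\rfloor,\qquad \ell=\lfloor n^{0.246}\rfloor,\qquad
M=\lceil n^{0.254}\rceil,\qquad D=0.748\log n.
\]
An event holds \emph{with high probability} if its probability tends to one.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains three standard facts about recursive trees.
Section~\ref{sec:forest} estimates component sizes in the absence of noise. The
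theorems are proved in Section~\ref{sec:noise}, and Section~\ref{sec:disc} comments
on their scope.

\section{Preliminary results}\label{sec:prelim}

\subsection{Tail bounds for the number of children}

\begin{lemma}[Lower tail]\label{lem:lower}
Fix $x\in(0,1/4)$ and let $s=\lfloor n^x\rfloor$. For $v\le s$, let $c_s(v)$ be the
number of children of $v$ with label larger than $s$. Then
\[
\pr\big(c_s(v)<\tfrac34\log n\big)\le n^{-(1/4-x)^2/2}.
\]
\end{lemma}

\begin{proof}
A sum $X$ of independent Bernoulli variables satisfies Chernoff's bound
$\pr(X\le\E X-t)\le\exp(-t^2/(2\E X))$ for $t\ge0$; see
\cite[Theorems 2.1 and 2.8]{JLR}. Apply it to $X=c_s(v)$, whose mean $h_s$ lies
between $(1-x)\log n$ and $\log n$, with $t=(1/4-x)\log n$.
\end{proof}

For the upper tail we need a product bound, of a kind that is familiar for balls in
bins \cite{DR}. Put
\[
q_v=\inf_{\theta\ge1}\ \theta^{-D}e^{(\theta-1)h_v}\le1.
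\]

\begin{lemma}[Joint upper tail]\label{lem:upper}
For every $W\subseteq[n]$,
\[
\pr\big(c(w)\ge D\text{ for all }w\in W\big)\le\prod_{w\in W}q_w.
\]
Moreover, $\sum_{v\le n}q_v=O(n^{0.482})$, and $\max_{v>M}q_v=O(n^{-\kappa})$ for
some constant $\kappa>0$.
\end{lemma}

\begin{proof}
For any numbers $\theta_w\ge1$, the independence of the parents gives
\[
\E\prod_{w\in W}\theta_w^{c(w)}
=\prod_{j=1}^{n-1}\Big(1+\frac1j\sum_{w\in W,\,w\le j}(\theta_w-1)\Big)
\le\prod_{w\in W}e^{(\theta_w-1)h_w}.
\]
The first claim follows from Markov's inequality on optimizing each $\theta_w$. The
choice $\theta=2$ gives $q_v\le2^{-D}en/v$. This proves the second claim, because
$1-0.748\log2<0.482$. Finally, if $v>M$, then $h_v\le1+0.746\log n$, and so
$q_v\le e^{\theta-1}n^{0.746(\theta-1)-0.748\log\theta}$. The exponent of $n$ is
negative for a fixed $\theta>1$ close enough to $1$.
\end{proof}

\subsection{Exchangeability of the branches of the root}

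The \emph{branches} of $\cT_m$ are the components left when the root is removed. It
is well known that they form a Chinese restaurant process; see Pitman
\cite[Section 3.1]{Pitman} and Goldschmidt and Martin \cite[Section 2.2]{GM}. We
include the proof of the consequence that we need.

\begin{lemma}[Three branches]\label{lem:branches}
Let $k\ge3$. Any fixed set of $k$ vertices in $\{2,\dots,m\}$ meets at least three
branches of $\cT_m$ with probability at least $1-(2+\log k)/k$.
\end{lemma}

\begin{proof}
Vertex $j$ starts a new branch with probability $1/(j-1)$, and joins a given branch
of current size $b$ with probability $b/(j-1)$. Hence the branches form a given
partition of $\{2,\dots,m\}$, with block sizes $b_1,\dots,b_r$, with probability
$\prod_i(b_i-1)!/(m-1)!$. This is invariant under permutations of $\{2,\dots,m\}$,
so we may assume that the set is $\{2,\dots,k+1\}$. The number of branches that it
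meets is then the number of children of the root in $\cT_{k+1}$. This is a sum of
independent Bernoulli variables with means $1,1/2,\dots,1/k$, and it is at most two
with probability
\[
\prod_{i=2}^k\Big(1-\frac1i\Big)\cdot\Big(1+\sum_{i=2}^k\frac1{i-1}\Big)
\le\frac{2+\log k}{k}.\qedhere
\]
\end{proof}

\section{Components of high-degree forests}\label{sec:forest}

We will place $A$ between two sets that depend only on the tree, namely
\[
A^-=\{v:c(v)\ge\tfrac34\log n\}\qquad\text{and}\qquad A^+=\{v:c(v)\ge D+2\}.
\]

\subsection{Upper bound for the pieces}

Let $\cF$ be the forest obtained from $\cT_n[A^+]$ by deleting every edge with both
ends in $[m]$.

\begin{proposition}\label{prop:upper}
With high probability, $|A^+|\le n^{0.49}$ and every component of $\cF$ has at most
$n^{0.245}$ vertices.
\end{proposition}

\begin{proof}
Let $S$ be the sum of the squared sizes of the components of $\cF$. Both claims
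hold if $S\le n^{0.49}$, so by Markov's inequality it is enough to show that
$\E S=O(n^{0.488})$.

The variable $S$ counts the ordered pairs $(x,y)$, with $x=y$ allowed, that are
joined by a path in $\cF$. Such a path consists of its smallest vertex $z$ and two
increasing paths from $z$, one to $x$ and one to $y$. Let $U$ and $V$ be the vertex
sets of these two paths, with $z$ left out. They are disjoint, possibly empty,
subsets of $\{u:u>z\vee m\}$, and the triple $(z,U,V)$ determines the path.

Fix such a triple and put $W=\{z\}\cup U\cup V$. For the corresponding path to lie
in $\cF$, two things must happen.
\begin{itemize}
\item Each $u\in U\cup V$ chooses its prescribed parent. This has probability
$\prod_{u\in U\cup V}1/(u-1)$.
\item Each $w\in W$ has at least $D$ children outside $U\cup V$, since $w\in A^+$
and $w$ has at most two children on the path. By Lemma~\ref{lem:upper}, this has
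probability at most $\prod_{w\in W}q_w$.
\end{itemize}
The two events involve the parents of disjoint sets of vertices, so they are
independent. Summing over all triples, and dropping the requirement that $U$ and
$V$ be disjoint, we obtain
\[
\E S\le\sum_{z=1}^nq_z\prod_{z\vee m<u\le n}\Big(1+\frac{q_u}{u-1}\Big)^2.
\]
By Lemma~\ref{lem:upper}, the factors with $u>M$ have product at most
$\exp(O(n^{-\kappa}\log n))\le2$. For $u\le M$ we use $1+q_u/(u-1)\le u/(u-1)$, and
the product telescopes. Therefore
\[
\E S\le2\sum_{z\le M}\Big(\frac{M}{z\vee m}\Big)^2+2\sum_{z>M}q_z
\le\frac{4M^2}{m}+O(n^{0.482})=O(n^{0.488}).\qedhere
\]
\end{proof}

\subsection{Lower bound for the root component}

\begin{proposition}\label{prop:lower}
With high probability, $[m]\subseteq A^-$ and the component of $1$ in $\cT_n[A^-]$
has at least $\ell/2$ vertices.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:lower} with $x=0.02$ and a union bound give
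$\pr([m]\not\subseteq A^-)\le n^{0.02-0.23^2/2}\to0$.

Call $v\le\ell$ \emph{bad} if $c_\ell(v)<\frac34\log n$. This event is independent
of $\cT_\ell$. By Lemma~\ref{lem:lower} with $x=0.246$, its probability is at most
$n^{-\beta}$ for a constant $\beta>0$. The subtree of $\cT_\ell$ formed by $v$ and
its descendants has expected size $\prod_{j=v}^{\ell-1}(1+1/j)=\ell/v$. So the
expected number of vertices of $\cT_\ell$ that are bad or have a bad ancestor is at
most $n^{-\beta}\sum_{v\le\ell}\ell/v=o(\ell)$. By Markov's inequality, with high
probability there are at most $\ell/2$ of them. Every other vertex of $\cT_\ell$ is
joined to the root by a path inside $A^-$.
\end{proof}

\section{Root finding under noise}\label{sec:noise}

\subsection{Removing the noise}

\begin{lemma}\label{lem:filter}
Under the assumptions of Theorem~\ref{thm:general}, with high probability,
$A^-\subseteq A\subseteq A^+$ and $H[A]=\cT_n[A]$.
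\end{lemma}

\begin{proof}
We have $c(v)\le\deg_H(v)\le c(v)+1+\deg_G(v)$. Thus $A^-\subseteq A$. If all
degrees in $G$ are at most $0.001\log n$, then every $v\in A$ has
$c(v)\ge0.749\log n-1\ge D+2$, so $A\subseteq A^+$. Finally, $A^+$ is independent
of $G$. By Proposition~\ref{prop:upper} and \eqref{eq:noise}, the probability that
it spans an edge of $G$ is at most
$\pr(|A^+|>n^{0.49})+n^{0.98}\cdot o(n^{-0.98})=o(1)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\cE$ be the event that the conclusions of Propositions~\ref{prop:upper} and
\ref{prop:lower} and of Lemma~\ref{lem:filter} all hold, so that $\pr(\cE)\to1$.
Whether or not $\cE$ occurs, let $C$ be the component of $1$ in
$\cT_n[A\cup[m]]$. Given $\cT_n$ and $G$, let $X_1,\dots,X_k$ be independent
uniform vertices of $C$. Define the \emph{anchor} $a(v)$ of a vertex $v$ to be the
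first element of $[m]$ in the sequence $v,p(v),p(p(v)),\dots$

\medskip\noindent
\textbf{Step 1: the algorithm finds $C$.}
On $\cE$, we have $[m]\subseteq A$, so $C$ is the component of the root in the
forest $H[A]=\cT_n[A]$, and $|C|\ge\ell/2$. Any other component avoids $[m]$. It is
therefore connected in $\cF$, and has at most $n^{0.245}=o(\ell)$ vertices. Hence,
on $\cE$, step (i) of Definition~\ref{def:K} selects $C$, and we may take
$X_1,\dots,X_k$ as the sample in step (ii).

\medskip\noindent
\textbf{Step 2: the anchors are distinct.}
On $\cE$, each set $\{v\in C:a(v)=i\}$ is connected in $\cF$. So, given $\cT_n$ and
$G$ for which $\cE$ holds, each $a(X_j)$ takes any particular value with
probability at most $2n^{0.245}/\ell=o(1)$. Since $k$ is fixed, the vertices
$1,a(X_1),\dots,a(X_k)$ are distinct with high probability.

\medskip\noindent
\textbf{Step 3: the anchors are independent of $\cT_m$.}
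In this step we do not condition on $\cE$. The anchor map is a function of
$(p(u))_{u>m}$. The degree in $H$ of a vertex $v>m$ is a function of $G$ and
$(p(u))_{u>m}$, and hence so is $A\cup[m]$. As $\cT_m$ is connected, a vertex
belongs to $C$ exactly when the path to its anchor lies in $A\cup[m]$. Thus the
vertex set of $C$ is also a function of $G$ and $(p(u))_{u>m}$. It follows that
$(a(X_1),\dots,a(X_k))$ is independent of $\cT_m$.

\medskip
We may now condition on the anchors and apply Lemma~\ref{lem:branches}. Together
with Step 2, this shows that the anchors meet at least three branches of $\cT_m$
with probability at least $1-(2+\log k)/k-o(1)$. When they do, three of the samples
lie in different components of $C$ with the root removed, so the root has degree at
least three in the subtree spanned by the sample. If $\cE$ also holds, then
$1\in K_k$ by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
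The second condition in \eqref{eq:noise} is clear. For the first, let
$t=\lceil0.001\log n\rceil$. Since $e\lambda_n/t\to0$, for large $n$ we have
\begin{equation}\label{eq:maxdeg}
\pr\Big(\max_v\deg_G(v)\ge t\Big)\le n\binom nt\Big(\frac{\lambda_n}{n}\Big)^t
\le n\Big(\frac{e\lambda_n}{t}\Big)^t\le\frac1n.
\end{equation}
So Theorem~\ref{thm:general} applies. Take $K=K_k$ with $k=\lceil y\rceil$, where
$y=4\eps^{-1}\log(e/\eps)$. Then $|K|\le k-2\le y$. Also
$2+\log y\le4+2\log(1/\eps)\le\eps y$, and therefore
$(2+\log k)/k\le(2+\log y)/y\le\eps$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Other noise models}

Take any graph on $n$ vertices with maximum degree at most $0.001\log n$, and place
it on $[n]$ by a uniformly random bijection. Each pair is then an edge with
probability $O(\log n/n)$, so \eqref{eq:noise} holds. Theorem~\ref{thm:general}
therefore covers random perfect matchings, treated in \cite[Section 5]{DLM}, and
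random regular graphs of degree $o(\log n)$, outlined in \cite[Section 6.3]{DLM}.
No symmetry of the noise is required: the bound \eqref{eq:maxdeg} also applies to
independent edges with unequal probabilities, all at most $\lambda_n/n$. Moreover,
\eqref{eq:maxdeg} only needs $e\lambda_n/t\le e^{-2000}$. So Theorem~\ref{thm:ER}
remains true for $\lambda_n\le c_0\log n$, where $c_0>0$ is a very small absolute
constant.

\subsection{Limits of the argument}

The numerical exponents were chosen for ease of checking, and the resulting error
terms tend to zero very slowly. Our last step differs from that of \cite{DLM}, and
we make no claim about Jordan centrality. We also bypass, rather than reprove, the
auxiliary result \cite[Theorem 1.4]{DLM} on noiseless high-degree forests with an
arbitrary threshold. We do not address the largest noise level at which bounded
confidence sets exist, or whether the optimal noiseless size of \cite{AFKLT} can be
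attained under noise.

\begin{thebibliography}{99}

\bibitem{AFKLT}
L.~Addario-Berry, C.~Fontaine, R.~Khanfir, L.-R.~Langevin, and S.~T\^etu.
Optimal root recovery for uniform attachment trees and $d$-regular growing trees.
arXiv:2411.18614, 2024.

\bibitem{Aldous}
D.~Aldous. The continuum random tree III.
\emph{Annals of Probability}, 21:248--289, 1993.

\bibitem{BS}
S.~Bhamidi and A.~Sakanaveeti. Subcritical percolation and network archaeology on
random recursive tree substrate networks. arXiv:2607.21428, 2026.

\bibitem{BCL}
S.~Briend, F.~Calvillo, and G.~Lugosi. Archaeology of random recursive dags and
Cooper--Frieze random networks.
\emph{Combinatorics, Probability and Computing}, 32:859--873, 2023.

\bibitem{BDL}
S.~Bubeck, L.~Devroye, and G.~Lugosi. Finding Adam in random growing trees.
\emph{Random Structures \& Algorithms}, 50:158--172, 2017.

\bibitem{CX}
H.~Crane and M.~Xu. Root and community inference on the latent growth process of a
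network. \emph{Journal of the Royal Statistical Society, Series B}, 86:825--865,
2024. arXiv:2107.00153.

\bibitem{DLM}
L.~Devroye, G.~Lugosi, and N.~Maitra. Finding Adam in noisy trees.
arXiv:2607.18201, 2026.

\bibitem{DR}
D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative dependence.
\emph{Random Structures \& Algorithms}, 13:99--124, 1998.

\bibitem{GM}
C.~Goldschmidt and J.~B.~Martin. Random recursive trees and the
Bolthausen--Sznitman coalescent.
\emph{Electronic Journal of Probability}, 10:718--745, 2005.

\bibitem{Haigh}
J.~Haigh. The recovery of the root of a tree.
\emph{Journal of Applied Probability}, 7:79--88, 1970.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{Pitman}
J.~Pitman. \emph{Combinatorial Stochastic Processes}.
Lecture Notes in Mathematics 1875. Springer, 2006.

\end{thebibliography}
\end{document}
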